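\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\card}{\mathrm{card}\,}
\newcommand{\WEP}{{\text{\rm WEP}}}
\newcommand{\SIP}{{\text{\rm SIP}}}

\begin{document}
\title[Divisors of generalized Carleson--Newman functions]{Divisors of generalized Carleson--Newman inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inner function is wepable if it divides an inner function with the weak embedding property. Borichev constructed an atomic singular function that is not wepable. We show that such a function with prescribed masses $b_k$ exists if and only if $\sum b_k^p=\infty$ for all $p<1$. This solves a problem of Borichev, Nicolau, and Thomas. Answering a question of Borichev, Nicolau, Ouna\"ies, and Thomas, we also construct a non-wepable function with the sharp invertibility property. Both results go with a description of the wepable functions by a nonlinear integral equation. Finally, we prove that these functions do not form a Borel set.
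\end{abstract}

\maketitle

\section{Introduction}

Let $\rho(z,a)=|z-a|/|1-\bar az|$ be the pseudo-hyperbolic distance in the unit disc $\D$. For an inner function $\Theta$ with zero set $Z(\Theta)$, put
$$
\eta_\Theta(r)=\inf\{|\Theta(z)|:\rho(z,Z(\Theta))\ge r\},\qquad 0<r<1,
$$
where $\rho(z,\varnothing)=1$. One says that $\Theta$ has the {\it weak embedding property} ($\Theta\in\WEP$), or is a generalized Carleson--Newman inner function, if $\eta_\Theta(r)>0$ for all $r$. P.~Gorkin, R.~Mortini, and N.~Nikolski \cite{GMN} showed that this happens exactly when $Z(\Theta)$ is dense in the maximal ideal space of $H^\infty/\Theta H^\infty$. The inner divisors of such functions are called {\it wepable}.

It was asked in \cite{GMN} whether all inner functions are wepable. A.~Borichev \cite{Bo} observed that if $\Theta$ is wepable, then for some $\varepsilon\in(0,1)$,
\begin{equation}
\int_{\Delta(\Theta,\varepsilon)}\frac{dm_2(z)}{1-|z|}<\infty,
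\qquad \Delta(\Theta,\varepsilon)=\{z:|\Theta(z)|<\varepsilon\},
\label{area}
\end{equation}
where $m_2$ is the area measure. His main theorem provides an atomic measure $\mu$ on the unit circle $\T$ such that
$$
S_\mu(z)=\exp\Bigl(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)\Bigr)
$$
violates \eqref{area} for every $\varepsilon$. He also showed that \eqref{area} does not imply wepability.

Later, A.~Borichev, A.~Nicolau, and P.~J.~Thomas \cite{BNT} proved that a closed set $E\subset\T$ supports only singular measures $\mu$ with wepable $S_\mu$ if and only if $E$ has zero length and finite entropy. O.~Ivrii and A.~Nicolau \cite{IN} proved that if $S_\mu$ is wepable, then $\mu$ is concentrated on countably many such sets.

Less was known about the role of the masses $b_1\ge b_2\ge\dots$ of an atomic measure. By \cite{BNT}, $S_\mu$ is wepable, and even ``easily wepable'', wherever the atoms are, if $b_k\asymp\sum_{j\ge k}b_j$. This condition forces exponential decay. On the other hand, it is noted there that the method of \cite{Bo} gives non-wepable examples when $b_k$ decays no faster than $1/(k\log^2k)$. The problem of finding the exact condition is posed in \cite[Section~1]{BNT}.

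A companion of the $\WEP$ is the {\it sharp invertibility property} ($\SIP$) of A.~Borichev, A.~Nicolau, M.~Ouna\"ies, and P.~J.~Thomas \cite{BNOT}. It is defined in terms of the norms of inverses in $H^\infty/\Theta H^\infty$, and they prove that it is equivalent to
$$
\lim_{r\to1}\eta_\Theta(r)=1.
$$
They ask whether every inner function with the $\SIP$ is wepable.

In this note we settle both questions. We also find the weights for which \eqref{area} becomes a sufficient condition, and we determine the descriptive complexity of the class of wepable functions.

\section{Main results}

For $z\in\D$, $a\in\overline\D$, and a positive measure $\nu$ on $\overline\D$, write
$$
P_a(z)=\frac{1-|z|^2}{|1-\bar az|^2},\qquad P[\nu](z)=\int P_a(z)\,d\nu(a).
$$
If an inner function $\Theta$ has singular measure $\mu$ and zeros $z_k$, listed with multiplicities, we set
$$
\nu_\Theta=\mu+\sum_k(1-|z_k|^2)\delta_{z_k},\qquad U_\Theta=P[\nu_\Theta].
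$$
Let $d\lambda(a)=(1-|a|^2)^{-2}dm_2(a)$ be the invariant area. For Borel functions $f\ge0$ on $\D$ define
$$
Kf(z)=\int_\D K(z,a)f(a)\,d\lambda(a),
$$
where $K(z,a)=1-\rho^2(z,a)=(1-|a|^2)P_a(z)$.

Our first statement says that $\Theta$ is wepable exactly when the equation $V=U_\Theta+K[\phi(V)]$ has a finite solution for some $\phi$ growing to infinity.

\begin{proposition}\label{P1}
For an inner function $\Theta$ the following are equivalent.

{\rm (a)} $\Theta$ is wepable.

{\rm (b)} There is a Borel function $f\ge0$ such that $Kf(0)<\infty$ and $U_\Theta+Kf$ is bounded on each set $\{f\le s\}$, $s<\infty$.

{\rm (c)} There is a continuous nondecreasing unbounded function $\phi:[0,\infty)\to[0,\infty)$ such that the functions
$$
V_0=U_\Theta,\qquad V_{j+1}=U_\Theta+K[\phi(V_j)]
$$
satisfy $\sup_jV_j(0)<\infty$.
\end{proposition}

The next result is the sharp form of the main theorem of \cite{Bo}. It solves the problem from \cite{BNT}.

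\begin{theorem}\label{T2}
Let $(b_k)_{k\ge1}$ be a summable sequence of positive numbers, assumed in {\rm (c)} to be smaller than $1$. The following are equivalent.

{\rm (a)} $\sum_kb_k^p<\infty$ for some $p\in(0,1)$.

{\rm (b)} $S_\mu$ is wepable for every $\mu=\sum_kb_k\delta_{\zeta_k}$, $\zeta_k\in\T$.

{\rm (c)} Every Blaschke product with zeros $(1-b_k)\zeta_k$, $\zeta_k\in\T$, is wepable.

If {\rm (a)} fails, then there are distinct points $\zeta_k\to1$ such that $\eta_\Theta\equiv0$ for every inner multiple $\Theta$ of the function in {\rm (b)} or of the function in {\rm (c)}.
\end{theorem}

For nonincreasing sequences, (a) means that $b_k=O(k^{-1-\varepsilon})$ for some $\varepsilon>0$. Thus the masses $k^{-1-\varepsilon}$ always give a wepable function, while the masses $k^{-1}\exp(-\sqrt{\log k})$, suitably placed, give a function that has no multiple with the $\WEP$ or with the $\SIP$.

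The same threshold governs the area condition.

\begin{proposition}\label{P3}
{\rm (a)} An inner function $\Theta$ is wepable if for some $\alpha,\varepsilon\in(0,1)$,
$$
\int_{\Delta(\Theta,\varepsilon)}\frac{dm_2(z)}{(1-|z|)^{1+\alpha}}<\infty.
$$

{\rm (b)} Let $\psi:(0,1]\to[1,\infty)$ be a Borel function such that $x^\alpha\psi(x)$ is bounded for every $\alpha>0$. Then there is a non-wepable atomic singular function $S$ such that
$$
\int_{\Delta(S,\varepsilon)}\frac{\psi(1-|z|)}{1-|z|}\,dm_2(z)<\infty,\qquad 0<\varepsilon<1.
$$
\end{proposition}

Next, the question from \cite{BNOT} has a negative answer.

\begin{theorem}\label{T4}
There exist an atomic singular function $S$ and a Blaschke product $B$ such that $BS$ has the $\SIP$, while $S$, and hence $BS$, is not wepable.
\end{theorem}

One may wish to replace Proposition~\ref{P1} by a test with no auxiliary function, in the spirit of \eqref{area}. Our last result excludes every test that defines a Borel set. We equip the set $\mathcal I$ of all inner functions, constants included, with the topology of locally uniform convergence.

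\begin{theorem}\label{T5}
The wepable functions form a complete analytic subset of the Polish space $\mathcal I$. In particular, this subset is not Borel.
\end{theorem}

Two of our tools go back to \cite{Bo}, whose statements we number as in the arXiv version. Evenly spread zeros, whose number varies slowly from one Whitney square to another, appear in \cite[Proposition~3]{Bo} and then in \cite{BNT}. The observation that the added zeros may themselves force further zeros is used, for one step, in \cite[Proposition~6]{Bo}. Our counterexamples run this mechanism for an unbounded number of steps.

\section{Proofs}

The constants implicit in $\lesssim$ and $\asymp$ are absolute. We write $D(z,r)=\{a:\rho(z,a)<r\}$. Arcs are half-open, $|I|$ is the length of $I$, $MI$ is the concentric arc of length $M|I|$, and $\omega(z,I)$ is the harmonic measure of $I$. For $|I|\le1/2$ we set
$$
Q(I)=\{x\zeta:\zeta\in I,\ 1-|I|\le x\le1\}.
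$$

We use the following standard estimates:
\begin{gather}
|1-\bar az|\asymp(1-|a|)+(1-|z|)+|\arg(\bar az)|,\label{dist}\\
\tfrac12U_\Theta(z)\le\log\frac1{|\Theta(z)|}\le C(\varepsilon)U_\Theta(z),\label{log}\\
P[\nu](z)\le\frac{1+\rho(z,z')}{1-\rho(z,z')}\,P[\nu](z').\label{har}
\end{gather}
The first inequality in \eqref{log} holds everywhere, and the second one holds if $\rho(z,Z(\Theta))\ge\varepsilon$. Hence, $\eta_\Theta(r)>0$ if and only if $U_\Theta$ is bounded on $\{z:\rho(z,Z(\Theta))\ge r\}$. Harnack's inequality \eqref{har} applies, in particular, to $Kf$, and to $K(z,a)$ in either variable.

If $D(z,1/2)$ contains at most $M$ zeros of $\Theta$, then, comparing areas, we find $z'\in D(z,1/4)$ with $\rho(z',Z(\Theta))\ge\varepsilon(M)>0$. So \eqref{har} shows that for $\Theta\in\WEP$,
\begin{equation}
\card[Z(\Theta)\cap D(z,1/2)]\to\infty\quad\text{as}\quad U_\Theta(z)\to\infty.
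\label{many}
\end{equation}

Fix a partition of $\D$ into Whitney squares $W$. They satisfy $\lambda(W)\asymp1$, and their $\rho$-diameters are bounded away from $1$. Given $f\ge0$ with $Kf(0)<\infty$, choose in every square
$$
N_W=\Bigl\lfloor\int_Wf\,d\lambda\Bigr\rfloor
$$
points that form a $CN_W^{-1/2}$-net of $W$ for the metric $\rho$ whenever $N_W\ge1$. By \eqref{har}, the sum of $K(z,a)$ over all chosen points $a$ is $\lesssim Kf(z)$. Taking $z=0$, we see that these points are the zeros of a Blaschke product $B_f$, and
\begin{equation}
U_{B_f}\lesssim Kf.
\label{Bf}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P1}]
(a)$\Rightarrow$(b). Let $\Theta$ divide $\Theta_1\in\WEP$, and let $f(z)=\card[Z(\Theta_1)\cap D(z,1/2)]$. By \eqref{har},
$$
Kf(z)=\sum_{a\in Z(\Theta_1)}\int_{D(a,1/2)}K(z,\cdot)\,d\lambda\lesssim U_{\Theta_1}(z).
$$
Since $U_\Theta\le U_{\Theta_1}$, (b) follows from \eqref{many}.

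(b)$\Rightarrow$(c). Put $V=U_\Theta+Kf$. The function $s\mapsto\inf\{f(z):V(z)\ge s\}$ is nondecreasing and tends to infinity. Let $\phi\ge0$ be a continuous nondecreasing unbounded minorant of it. Then $\phi(V)\le f$, and $V_j\le V$ by induction.

(c)$\Rightarrow$(a). The functions $V_j$ increase and satisfy \eqref{har}. Hence their limit $V$ is finite, satisfies \eqref{har}, and equals $U_\Theta+Kf$ with $f=\phi(V)$. By \eqref{Bf}, $U_{B_f\Theta}\lesssim V$. If $z\in W$ and $\rho(z,Z(B_f))\ge\varepsilon$, then $N_W\lesssim\varepsilon^{-2}$, and for an absolute constant $c>0$,
$$
\phi(cV(z))\lesssim\int_Wf\,d\lambda\lesssim\varepsilon^{-2}.
$$
Thus $V$ is bounded on the set of such $z$, and $B_f\Theta\in\WEP$.
\end{proof}

Our upper estimates all come from the following lemma. Its first part is an inequality of the familiar Forelli--Rudin type. Set
$$
\gamma(x)=x^2(1+x)^{-3/2},\qquad x\ge0.
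$$

\begin{lemma}\label{L6}
{\rm (a)} If $0<p<1$ and $a\in\overline\D$, then $K[P_a^p]\le C_pP_a^p$.

{\rm (b)} If $h=bP_\zeta$, $b>0$, $\zeta\in\T$, then $K[\gamma(h)]\lesssim h$.

{\rm (c)} If $w=(bP_0)^{1/2}$ and $b,\kappa>0$, then $K[\min(\kappa,w)]\lesssim\kappa\log(1+w/\kappa)$.
\end{lemma}

\begin{proof}
The operator $L=-(1-|z|^2)^2\partial\bar\partial$ commutes with the automorphisms of $\D$. If $v\ge0$ is smooth and $Lv\ge0$, then the Riesz decomposition gives
$$
v(z)\ge\frac2\pi\int_\D\log\frac1{\rho(z,a)}\,Lv(a)\,d\lambda(a)\ge\frac1\pi K[Lv](z).
$$
It remains to choose $v$.

(a) We have $LP_0^p=p(1-p|z|^2)P_0^p$. Therefore $LP_a^p\ge p(1-p)P_a^p$, for $a\in\D$ by invariance and for $a\in\T$ by continuity. Take $v=P_a^p$.

(b) The function $h$ is harmonic and $(1-|z|^2)|\partial h|=h$. Hence $v=\sqrt{1+h}-1\le h$ satisfies $Lv=\gamma(h)/4$.

(c) Take $v=\kappa\log(1+w/\kappa)$. Since $Lw\ge w/4$, concavity gives
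$$
Lv\ge\frac{\kappa}{\kappa+w}\,Lw\ge\frac18\min(\kappa,w).\qedhere
$$
\end{proof}

The lower estimates come from the next lemma.

\begin{lemma}\label{L7}
Let $\Theta$ be inner, $\eta_\Theta\not\equiv0$, and let $d(I)=\nu_\Theta(Q(I))/|I|$. There exist $\tau\ge1$, $c_0>0$, and numbers $\Phi(n)\ge c_0n$ with the following property. If an arc $I$, $|I|\le1/2$, is divided into $2^n$ equal arcs $I'$, and $d(I')\ge\tau$ for all of them, then
$$
d(I)\ge\Phi(n).
$$
If $\Theta\in\WEP$, then, in addition, $\Phi(n)/n\to\infty$.
\end{lemma}

\begin{proof}
Fix $r\in[1/2,1)$ with $\eta_\Theta(r)>0$. For an arc $I$ with center $\zeta$, set $z_I=(1-c|I|)\zeta$. If $c=c(r)$ is small and the integer $q=q(r)$ is large, then
$$
D(z_I,r)\subset Q^+(I):=\{z\in Q(I):1-|z|>2^{-q}|I|\}.
$$
Furthermore, $U_\Theta(z_I)\gtrsim c\,d(I)$ by \eqref{dist}. Consider the nondecreasing function
$$
\phi(s)=\min\Bigl(s,\ \inf\Bigl\{\frac{\nu_\Theta(Q^+(I))}{|I|}:d(I)\ge s\Bigr\}\Bigr).
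$$
If $d(I)$ is large, then $D(z_I,r)$ contains a zero of $\Theta$, and each such zero contributes at least $2^{-q}|I|$ to $\nu_\Theta(Q^+(I))$. Thus $\phi(\tau)\ge2^{-q}$ for some $\tau\ge1$. If $\Theta\in\WEP$, then $\phi(s)\to\infty$ by \eqref{many}.

The boxes over disjoint subarcs of $I$ are disjoint and lie in $Q(I)$. Hence $d(I)$ is at least the mean of $d$ over any partition of $I$ into equal arcs. If there are $2^q$ of these arcs, then their boxes miss $Q^+(I)$. So if $d\ge s$ for each of them, we obtain first $d(I)\ge s$ and then $d(I)\ge s+\phi(s)$.

Consequently, we can take $\Phi(n)=s_{\lfloor n/q\rfloor}$, where $s_0=\tau$ and $s_{j+1}=s_j+\phi(s_j)$. We have $s_j\ge1+j2^{-q}$, and $s_j/j\to\infty$ if $\phi$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Assume (a), and let $\Theta$ be one of the functions in (b) or (c). Then $\nu_\Theta=\sum_kc_k\delta_{a_k}$ with $a_k\in\overline\D$ and $c_k\le2b_k$. Put
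$$
f=\sum_k(c_kP_{a_k})^p.
$$
We have $f(0)<\infty$, $U_\Theta\le f^{1/p}$, and $Kf\le C_pf$ by Lemma~\ref{L6}\,(a). By Proposition~\ref{P1}, $\Theta$ is wepable.

It remains to prove the last assertion. Suppose that (a) fails, and set
$$
N_m=\card\{k:2^{-m-1}<b_k\le2^{-m}\}.
$$
Then $\limsup_{m\to\infty}2^{-\theta m}N_m=\infty$ for every $\theta<1$. Fix disjoint arcs $I_j$, $j\ge1$, of length at most $1/2$, that converge to the point $1$, and integers $n_j\ge j/|I_j|$.

At step $j$ write $M=2^{n_j}$ and $\theta=n_j/(n_j+1)$, so that $(2M)^\theta=M$. Choose $m=m_j$, larger than at the previous steps, such that
$$
2^{-m}\le|I_j|/(2M),\qquad N_m\ge4jM\,2^{\theta m}.
$$
The {\it children} of an arc $I$ are the $M$ equal arcs into which $\frac12I$ is divided. The descendants of $I_j$ of generation $g$ have length $l_g=|I_j|(2M)^{-g}$. Let $g\ge1$ be the last generation with $l_g\ge2^{-m}$. Then $l_g<2M2^{-m}$, and this generation consists of
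$$
M^g=(|I_j|/l_g)^\theta\le2^{\theta m}
$$
arcs. So we can assign to each of them its own $4jM$ indices $k$ with $2^{-m-1}<b_k\le2^{-m}$, and place distinct points $\zeta_k$ in it. For these indices $b_k\le l_g$, and the sum of the $b_k$ assigned to one arc exceeds $jl_g$.

After all steps, choose $\zeta_k$ for the unused indices so that the points remain distinct and tend to $1$.

Let $\Theta$ be an inner multiple of the resulting singular function or Blaschke product, and suppose that $\eta_\Theta\not\equiv0$. We use Lemma~\ref{L7}. Let $j$ be so large that $j\ge\tau$ and $\Phi(n_j)\ge2\tau$. The arcs of the last generation in $I_j$ satisfy $d\ge j\ge\tau$. If $d\ge\tau$ for all children of $I$, then
$$
d(I)\ge\tfrac12d(\tfrac12I)\ge\tfrac12\Phi(n_j)\ge\tau.
$$
By induction these inequalities hold for $I=I_j$. Therefore
$$
\|\nu_\Theta\|\ge\tfrac12\Phi(n_j)|I_j|\ge\tfrac12c_0j
$$
for all large $j$, which is impossible.
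\end{proof}

\begin{proof}[Proof of Proposition~\ref{P3}]
(a) Let $p=1-\alpha$ and
$$
f(z)=\int_{\Delta(\Theta,\varepsilon)}K(z,a)^p\,d\lambda(a).
$$
Then $f(0)<\infty$, and $Kf\le C_pf$ by Lemma~\ref{L6}\,(a). If
$$
U_\Theta(z)>2\,\frac{1+r}{1-r}\log\frac1\varepsilon,
$$
then $D(z,r)\subset\Delta(\Theta,\varepsilon)$ by \eqref{log} and \eqref{har}, and so
$$
f(z)\ge\int_{|a|<r}(1-|a|^2)^{p-2}\,dm_2(a).
$$
The right-hand side tends to infinity as $r\to1$. Thus $U_\Theta$ is bounded on each set $\{f\le s\}$, and Proposition~\ref{P1} applies.
\medskip

(b) Define
$$
F(b)=\int_\D\min(1,bP_1(z))\,\frac{\psi(1-|z|)}{1-|z|}\,dm_2(z).
$$
For $1/2<p<1$ we have $\min(1,x)\le x^p$ and $\int_\T P_1(r\zeta)^p|d\zeta|\le C_p(1-r)^{1-p}$. Hence $F(b)=O(b^p)$, $b\to0$, for every $p<1$. Choose $\beta_j\in(0,1)$ such that
$$
\beta_j+F(\beta_j)\le2^{-j}\beta_j^{1-1/j},
$$
and form $(b_k)$ by repeating each $\beta_j$ exactly $\lceil\beta_j^{-1+1/j}\rceil$ times. Then $\sum_k(b_k+F(b_k))<\infty$, and $\sum_kb_k^p=\infty$ for all $p<1$.

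Theorem~\ref{T2} gives a non-wepable $S=S_\mu$ with $\mu=\sum_kb_k\delta_{\zeta_k}$. On $\Delta(S,\varepsilon)$ we have
$$
\sum_k\min(1,b_kP_{\zeta_k})\ge\min(1,\log(1/\varepsilon)),
$$
so the integral in (b) is at most $C(\varepsilon)\sum_kF(b_k)$.
\end{proof}

Theorems~\ref{T4} and \ref{T5} exploit the difference between the linear and the superlinear growth of $\Phi$ in Lemma~\ref{L7}. For this we need a local upper estimate that is precise up to a constant factor.

\begin{lemma}\label{L8}
Let $\kappa,n\ge1$, let $J$ be an arc, $I=\kappa nJ$, and $|3I|\le1/2$. Let $\sigma=\sum_jb_j\delta_{\zeta_j}$ be a positive measure on $J$ such that $\|\sigma\|\le n|J|$ and the arc distances between its atoms are at least $2^{-7n}|J|$. Then there are Borel functions $f\ge0$ and $V\ge P[\sigma]+Kf$ with the following properties.

{\rm (i)} $V(z)\asymp\omega(z,I)$ for $z\in\D\setminus Q(3I)$.

{\rm (ii)} If $f(z)\le s$, then $V(z)\lesssim(1+s)^2+2^{15n}$. If, moreover, $s<\kappa$, then $V(z)\lesssim(1+s)^2$.

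{\rm (iii)} If $V(z)\ge\delta>0$, then there is $z'$ such that $\rho(z,z')\le r(\delta)$ and $\int_{D(z',1/2)}f\,d\lambda\gtrsim1$. Here $r(\delta)<1$ depends only on $\delta$.
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2$ be the endpoints of $J$, and let $H=|I|(P_{\xi_1}+P_{\xi_2})$. Denote by $\mathcal H$ the finite list of functions $b_jP_{\zeta_j}$, $|I|P_{\xi_1}$, $|I|P_{\xi_2}$, and by $h^*$ their pointwise maximum. Set
\begin{gather*}
w=(2^{15n}P_0/|J|)^{1/2},\qquad g=\min(\kappa,w)\mathbf 1_{Q(J)},\\
f=g+\sum_{h\in\mathcal H}\gamma(h),\qquad V=P[\sigma]+H+Kf.
\end{gather*}
By Lemma~\ref{L6},
$$
V\lesssim P[\sigma]+H+Kg,\qquad Kg\lesssim\kappa\log(1+w/\kappa)\le w.
$$

We have $Kg=P[\nu]$ for the measure $d\nu(a)=(1-|a|^2)g(a)\,d\lambda(a)$ on $Q(J)$. Take $z_0\in Q(J)$ with $1-|z_0|=|J|$. Then $P_a(z_0)\asymp1/|J|$ for $a\in Q(J)$. Since $w^2\le2^{15n+1}$ on $Q(J)$, we obtain
$$
\|\nu\|\lesssim|J|\,Kg(z_0)\lesssim\kappa n|J|=|I|.
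$$
Also $\|\sigma\|\le|I|$. By \eqref{dist}, $P_a(z)\lesssim P_{\xi_1}(z)+P_{\xi_2}(z)$ for $a\in Q(J)$, $z\notin Q(J)$. Hence $V\asymp H$ outside $Q(J)$. For $z\notin Q(3I)$ the values $P_\zeta(z)$, $\zeta\in\overline I$, are mutually comparable, and (i) follows.

Given $z\in\D$, all atoms except a nearest one lie at distance $\gtrsim2^{-7n}|J|$ from $z$. Their contribution to $P[\sigma](z)$ is $\lesssim n2^{14n}P_0(z)/|J|\le w^2(z)$. Altogether,
\begin{equation}
V\lesssim h^*+(w+w^2)\mathbf 1_{Q(J)}\quad\text{on }\D.
\label{V}
\end{equation}

Suppose that $f(z)\le s$. Since $x\le\max(1,8\gamma^2(x))$, we have $h^*(z)\lesssim(1+s)^2$. If $z\in Q(J)$, then $w^2(z)\le2^{15n+1}$, and also $w(z)\le s$ in the case $s<\kappa$. Now \eqref{V} gives (ii).

Finally, let $V(z)\ge\delta$, where we may assume that $\delta\le1$. By \eqref{V}, there are two cases.

In the first case, $h(z)\gtrsim\delta$ for some $h\in\mathcal H$. As $z'$ moves along the hyperbolic geodesic from $z$ to the pole of $h$, we have $h(z')=h(z)(1+\rho(z,z'))/(1-\rho(z,z'))$. So $h(z')\ge1$ for some $z'$ with $\rho(z,z')\le r(\delta)$, and $f\ge\gamma(1/3)$ on $D(z',1/2)$.

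In the second case, $z\in Q(J)$ and $w(z)\gtrsim\delta$. Since $w\ge1$ on the top side of $Q(J)$, we find on the radius through $z$ a point $z'\in Q(J)$ with $w(z')\ge1$ and $\rho(z,z')\le r(\delta)$. Then $g\ge1/2$ on $D(z',1/2)\cap Q(J)$, and this set has $\lambda$-measure $\gtrsim1$. This proves (iii).
\end{proof}

We now define the measures used in the two remaining proofs. Let $\Sigma$ be the countable set of all finite sequences $t=(t_0,\dots,t_k)$ of integers with $k\ge1$ and $1\le t_0<\dots<t_k$. Fix disjoint arcs $A_t$, $t\in\Sigma$, of length at most $1/2$, and integers $e_t>t_k$ such that $2^{e_t}|A_t|\ge t_0$.

Given $t$, put $\ell_1=t_0$, and $\ell_i=t_i$ for $2\le i\le k$. For $t_0\le\ell\le e_t$ define
$$
(n_\ell,R_\ell)=\begin{cases}
\bigl(2^{t_i},\,3(t_0+i)2^{t_i}\bigr),&\ell=\ell_i,\ 1\le i\le k,\\
(2^\ell,\,3),&\text{otherwise}.
\end{cases}
$$
Note that $n_\ell=2^\ell$ for all $\ell>t_0$. Since $t_0+i\le t_i$, we always have $R_\ell\le3n_\ell^2\le4^{n_\ell}$.

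We say that $A_t$ has {\it rank} $e_t$. For every arc $G$ of rank $\ell\ge t_0$, we divide the concentric arc $J(G)=R_\ell^{-1}G$ into $2^{n_\ell}$ equal arcs, and give them rank $\ell-1$. At the center of every arc $G$ of rank $t_0-1$ we place the mass $t_0|G|$. The resulting measure is denoted by $\sigma_t$. Since $R_{t_0}\ge t_0$, we have $\|\sigma_t\|\le|A_t|$.

If $G$ has rank $\ell_i$, then Lemma~\ref{L8} applies with
\begin{equation}
\sigma=\sigma_t|_G,\qquad J=J(G),\qquad n=2^{t_i},\qquad 1\le\kappa\le t_0+i,
\label{data}
\end{equation}
and in this case $3I\subset G$. Indeed, $\|\sigma\|\le t_0|J|\le n|J|$. Moreover, $\sum_{t_0\le\ell<\ell_i}n_\ell\le2n$, so the atoms are the centers of disjoint arcs of length
$$
2^{-n}|J|\prod_{t_0\le\ell<\ell_i}(R_\ell2^{n_\ell})^{-1}\ge2^{-7n}|J|.
$$

\begin{lemma}\label{L9}
For every $\Theta\in\WEP$ there are positive integers $x_0<x_1<\dots$ such that the inequality $\nu_\Theta\ge\sigma_t$ fails for all $t=(x_0,\dots,x_k)$, $k\ge1$.
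\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{L7}, choose $x_0\ge\tau$ such that $c_0x_0>3\max(\tau,\|\nu_\Theta\|)$. Since $\Phi(n)/n\to\infty$, we can then choose $x_i>x_{i-1}$ with
$$
\Phi(2^{x_i})\ge3\tau(x_0+i)2^{x_i},\qquad i\ge1.
$$
For $t=(x_0,\dots,x_k)$ this gives $\Phi(n_\ell)\ge\tau R_\ell$, $t_0\le\ell\le e_t$.

Suppose that $\nu_\Theta\ge\sigma_t$. Then $d\ge\tau$ for the arcs of rank $t_0-1$. If $d\ge\tau$ for the arcs of rank $\ell-1$, and $G$ has rank $\ell$, then
$$
d(G)\ge d(J(G))/R_\ell\ge\Phi(n_\ell)/R_\ell\ge\tau.
$$
For $\ell=e_t$ we arrive at
$$
\|\nu_\Theta\|\ge\Phi(2^{e_t})|A_t|/3\ge c_0x_0/3,
$$
contrary to the choice of $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $S=S_\mu$, where $\mu=\sum_{t\in\Sigma}\sigma_t$. By Lemma~\ref{L9}, $S$ is not wepable.

For every $t\in\Sigma$ and every arc $G\subset A_t$ of rank $t_0$, apply Lemma~\ref{L8} with the data \eqref{data}, taking $i=1$ and $\kappa=1$. Denote the objects obtained by $G_\alpha,I_\alpha,f_\alpha,V_\alpha$. Thus $G_\alpha=3(t_0+1)I_\alpha$, and the arcs $G_\alpha$ are disjoint. Put $f=\sum_\alpha f_\alpha$ and $V=\sum_\alpha V_\alpha$. Then $V\ge U_S+Kf$, and $V(0)<\infty$ by (i).
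\medskip

(a) We claim that for every integer $N\ge1$ there is $\theta>0$ such that for all arcs $A$,
\begin{equation}
\sum\bigl\{|I_\alpha|:I_\alpha\cap A\ne\varnothing,\ |I_\alpha|\le\theta|A|\bigr\}\le4|A|/N.
\label{por}
\end{equation}

Only finitely many $t$ satisfy $e_t<2N$. They produce finitely many indices $\alpha$, which contribute at most $|A|/N$ if $\theta$ is small.

For the other indices we define an arc $\widehat I_\alpha\supset I_\alpha$. If $t_0\ge N$, let $\widehat I_\alpha=NI_\alpha\subset G_\alpha$. If $t_0<N$, let $\widehat I_\alpha$ be the arc of rank $2N$ containing $I_\alpha$. Any two of these arcs are equal or disjoint. The arcs $I_\beta$ occupy at most the fraction $1/N$ of $\widehat I_\alpha$; in the second case the fraction is at most $3^{-N}$. Also $|\widehat I_\alpha|\le C(N)|I_\alpha|$, because in the second case
$$
\frac{|\widehat I_\alpha|}{|I_\alpha|}=3(t_0+1)\prod_{t_0<\ell\le2N}R_\ell2^{n_\ell}\le3N\prod_{1\le\ell\le2N}8^{2^\ell}.
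$$
If $\theta\le1/C(N)$, then the arcs $\widehat I_\alpha$ corresponding to the terms in \eqref{por} lie in $3A$. These terms therefore contribute at most $3|A|/N$, and \eqref{por} follows.
\medskip

(b) Next we show that $V(z)\ge\delta>0$ implies $V_\alpha(z)\ge c(\delta)>0$ for some $\alpha$.

At most one box $Q(3I_\alpha)$ contains $z$. If $V_\alpha(z)\ge\delta/2$ for the corresponding $\alpha$, we are done. Otherwise, by (i),
\begin{equation}
\sum_{\alpha:\,z\notin Q(3I_\alpha)}\omega(z,I_\alpha)\ge3\delta_1,\qquad\delta_1\asymp\delta.
\label{om}
\end{equation}
Choose an arc $A$, possibly the whole circle, with $|A|\le C(\delta)(1-|z|)$ and $\omega(z,\T\setminus A)\le\delta_1$. The arcs that miss $A$ contribute at most $\delta_1$ to \eqref{om}. The density of $\omega(z,\cdot)$ is at most $1/(1-|z|)$, so for a suitable $N=N(\delta)$ the arcs counted in \eqref{por} also contribute at most $\delta_1$. At most $2+1/\theta$ terms of \eqref{om} remain. One of them is at least $\delta_1/(2+1/\theta)$, and we apply (i) again.
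\medskip

(c) Let $B=B_{Mf}$, where $M$ is a large absolute constant. Every disc $D(z',1/2)$ meets a bounded number of Whitney squares. Hence, if $z'$ is as in (iii) for one of the functions $f_\alpha$, then one of these squares contains a zero of $B$. By (b) and (iii), for every $\delta>0$ there is $r_1(\delta)<1$ such that
$$
V(z)\ge\delta\implies\rho(z,Z(B))\le r_1(\delta).
$$
By \eqref{Bf}, $U_{BS}\lesssim V$. So \eqref{log} gives $\log(1/|BS(z)|)\lesssim\delta$ whenever $\rho(z,Z(B))>\max(1/2,r_1(\delta))$. Thus $\eta_{BS}(r)\to1$ as $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
(a) The closed unit ball of $H^\infty$ is compact and metrizable for the locally uniform convergence, and the $H^2$ norm is lower semicontinuous on it. Hence $\mathcal I$, the set where this norm equals $1$, is a $G_\delta$ set and a Polish space.

A function $\Theta\in\mathcal I$ has the $\WEP$ if and only if for every $j\ge2$ there is $m\ge1$ such that for every $z\in\D$ with rational coordinates, either $|\Theta(z)|\ge1/m$ or $\Theta$ has a zero in $D(z,1/j)$. The last condition is open by the Hurwitz theorem. So $\WEP$ is a Borel set. The set of wepable functions is the projection of $\{(\Theta,\Theta_1):\Theta\Theta_1\in\WEP\}$, and is therefore analytic.
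\medskip

(b) A {\it tree} is a set of finite sequences of positive integers that is closed under taking initial segments. Trees form a compact metrizable space for the pointwise convergence of their indicator functions. We use the classical fact that the trees having an infinite branch form a complete analytic, and hence non-Borel, set \cite[Theorem~27.1]{K}.

Given a tree $T$, let $\Sigma(T)$ consist of those $(t_0,\dots,t_k)\in\Sigma$ for which there is no $(u_1,\dots,u_k)\in T$ with $u_i\le t_i$, $1\le i\le k$. (Passing to coordinatewise majorants is a standard device in descriptive set theory.) Let $S_T$ be the singular function with the measure $\sum_{t\in\Sigma(T)}\sigma_t$.

For each $t$, the relation $t\in\Sigma(T)$ involves only finitely many possible nodes of $T$. Since $\sum_t\|\sigma_t\|<\infty$, the map $T\mapsto S_T$ is continuous. It suffices to prove that $S_T$ is wepable if and only if $T$ has an infinite branch.
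\medskip

(c) Suppose that $S_T$ divides $\Theta\in\WEP$, and take $(x_i)$ from Lemma~\ref{L9}. Then $(x_0,\dots,x_k)\notin\Sigma(T)$ for all $k\ge1$. So the finitely branching tree
$$
\{(u_1,\dots,u_k)\in T:k\ge0,\ u_i\le x_i\text{ for }1\le i\le k\}
$$
is infinite. By K\"onig's lemma it has an infinite branch.
\medskip

(d) Conversely, let $(y_i)_{i\ge1}$ be an infinite branch of $T$. For every $t\in\Sigma(T)$ there is $i=i(t)\in\{1,\dots,k\}$ with $t_i<y_i$. Apply Lemma~\ref{L8} to all arcs $G\subset A_t$ of rank $\ell_i$, with the data \eqref{data} and $\kappa=t_0+i$. Denote the objects obtained by $n_\alpha,\kappa_\alpha,I_\alpha,f_\alpha,V_\alpha$, and put $f=\sum_\alpha f_\alpha$.

The arcs $3I_\alpha$ are disjoint. By (i), we have $Kf(0)<\infty$ and
$$
U_{S_T}+Kf\le\sum_\alpha V_\alpha\lesssim1+\sup_\alpha V_\alpha.
$$
Suppose that $f(z)\le s$, so that $f_\alpha(z)\le s$ for all $\alpha$. If $\kappa_\alpha>s$, then $V_\alpha(z)\lesssim(1+s)^2$ by (ii). If $\kappa_\alpha\le s$, then the corresponding index $i$ is at most $s$. Hence $n_\alpha\le\max_{i\le s}2^{y_i}$, and (ii) again bounds $V_\alpha(z)$ independently of $\alpha$ and $z$. Thus $U_{S_T}+Kf$ is bounded on $\{f\le s\}$, and $S_T$ is wepable by Proposition~\ref{P1}.
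\end{proof}

\end{document}
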